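# Approximating global barycenters of planar point clouds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Point clouds and partitioned datasets can be averaged by computing Fréchet means in symmetric products, but the algorithms in use find only local means. We show that in the plane the global mean can be approximated to any accuracy. Given $n$ point clouds and an integer $k$, with total size $N$, we find exactly $k$ equally weighted points whose mean squared Wasserstein distance to the clouds is within a factor $1+\varepsilon$ of optimal. The algorithm is deterministic, makes no assumption on the spread of the data, and runs in time $\exp\big(n(\varepsilon^{-1}\log N)^{O(1)}\big)$ times a polynomial in the input length. This is quasi-polynomial when $n$ is fixed or polylogarithmic. The main ingredient is a splitting theorem for quadratic transport in the plane: a transport problem has a balanced cut across which polylogarithmically many bits describe a plan almost without loss.

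## 1. Introduction

To average several point clouds is to choose a new cloud together with a matching from it to each of the given ones. The average summarizes the data, and the matchings label the points of all the clouds consistently. Needham and Weighill [18] built a registration method for partitioned datasets on this principle and applied it to ensembles of districting plans. Their algorithm, like that of Cuturi and Doucet [13], stops at a local minimum of the Fréchet functional. The result depends on the seed and comes with no comparison to the global minimum. This paper treats the global problem in the setting of their application, namely planar data with quadratic cost.

We prove that the global barycenter of $n$ planar clouds in the symmetric product $\mathsf{SP}^k\mathbb R^2$ can be approximated within $1+\varepsilon$ in time $\exp\big(n(\varepsilon^{-1}\log N)^{O(1)}\big)$ (Theorem 2). The clouds may have different sizes, and the output has exactly $k$ atoms of equal weight. To our knowledge, this is the first approximation scheme for three or more clouds whose running time is subexponential in $k$. It also gives nearly optimal joint labelings (Corollary 14) and nearly optimal barycenters of partitioned datasets (Corollary 15).

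The difficulty is that under quadratic cost a chain of closely spaced points carries mass almost for free. The optimum can therefore be far smaller than the cost of any detour that is visible at the scale of the data, and a dissection along straight lines cannot be rounded to a few portals (Example 3). We instead cut along curves of two kinds. Curves of the first kind cross little flow and are surrounded by a cheap buffer. Curves of the second kind are straight and pass through regions of little mass. Monotonicity of optimal plans and planarity imply that polylogarithmically many such curves form a balanced cut, across which a plan has a short description (Theorem 8).

Section 2 states the problem and records two facts about optimal plans. Section 3 proves the splitting theorem, and Section 4 derives the algorithm from it. Section 5 gives the applications. We first review earlier work.

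**Barycenters.** With no bound on its support, a Wasserstein barycenter can be computed exactly in fixed dimension [3]. Bounding the support makes the problem NP-hard already for three measures in the plane [7]. For $k$ atoms with free weights, the best known ratio in fixed dimension is $3+\varepsilon$ [9]. For $k$ atoms with equal weights and inputs of $k$ points each, the problem is also called the geometric prototype problem [14], and it is equivalent to multidimensional assignment with squared distances. The known polynomial-time guarantees are constants: the best input cloud is a $2$-approximation, and Kuroki and Matsui [17] obtain $5/2-3/n$.

**Balanced clustering and redistricting.** For a single cloud, our problem asks for $k$ clusters of equal mass with least moment of inertia. This has been used as a districting criterion since Hess et al. [16]; see also [11]. A constant ratio with $(1+\varepsilon)k$ centers in low dimension is given in [8]. Cohen-Addad [10] states a quasi-polynomial scheme for uniform capacitated $k$-median and $k$-means in doubling metrics. That statement includes balanced $k$-means in the plane, so for this special case we claim only an independent proof. It does not cover several clouds, where each center must receive a prescribed mass from every cloud.

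**Separators and approximation schemes.** Dissection with portals was adapted to clustering in [6]. Schemes that enumerate separators appear in [1, 5], and planar graphs with fixed edge lengths can be handled by embeddings of small treewidth [12]. In our problem the effective length of a path depends on how much mass it carries. We borrow four ideas:

- the extremal-cycle proof of the planar separator theorem [2];
- the representation of planar circulations by potentials on faces [15];
- the perceptron argument [19];
- Hopf–Lax interpolation of transport potentials [20].

## 2. Symmetric products and the quadratic cost

All measures are finitely supported, and are nonnegative unless called signed. We write $\langle\psi,\alpha\rangle=\int\psi\,d\alpha$. Balls are closed, and $O(\cdot)$ hides absolute constants.

### 2.1 The barycenter problem

For measures $\alpha,\beta$ on $\mathbb R^2$ of equal mass, let $W(\alpha,\beta)^2$ be the minimum of $\int|x-y|^2\,d\pi$ over transport plans $\pi$ from $\alpha$ to $\beta$. Masses are not normalized. The distance $W$ satisfies the triangle inequality, and
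$$W(t\alpha,t\beta)^2=tW(\alpha,\beta)^2,\qquad W(\alpha+\alpha',\beta+\beta')^2\le W(\alpha,\beta)^2+W(\alpha',\beta')^2 .$$
We identify $\mathsf{SP}^k\mathbb R^2$ with the set of sums of $k$ unit Dirac masses. On this set, $W/\sqrt k$ is the metric $W_2$ of [18].

**Definition 1.** Let $k\ge1$, and let $X_1,\dots,X_n$ be nonempty finite multisets in $\mathbb Q^2$. Let $\mu_i$ be the uniform measure on $X_i$ with total mass $k$, and put $N=k+\sum_i|X_i|$. The *Fréchet functional* and its optimal value are
$$F(C)=\frac1n\sum_{i=1}^nW(\mu_i,C)^2,\qquad \mathrm{OPT}=\min_{C\in\mathsf{SP}^k\mathbb R^2}F(C).$$

**Theorem 2.** *There is a deterministic algorithm which, given $k$, $X_1,\dots,X_n$ and $0<\varepsilon<1$, returns $C\in\mathsf{SP}^k\mathbb R^2$ with $F(C)\le(1+\varepsilon)\,\mathrm{OPT}$. Its running time is $\exp\big(n(\varepsilon^{-1}\log N)^{O(1)}\big)$ times a polynomial in the bit length of the input.*

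The proof occupies Sections 3 and 4. The next example, based on the chains used by Andoni, Naor and Neiman [4], shows why the cuts must adapt to the data.

**Example 3.** Take $R$ horizontal rows at heights $1/R,2/R,\dots,1$, each consisting of the points with abscissas $0,1/m,\dots,1$. Let $\alpha$ be the counting measure with the right endpoints removed, and $\beta$ the one with the left endpoints removed. Shifting every row by one step costs $R/m$, while moving a unit of mass between rows costs at least $1/R^2$. If $m\gg R^3$, every nearly optimal plan carries almost a full unit along each row. It crosses a vertical line in $R$ separate places and cannot be diverted through fewer portals.

### 2.2 The scale function of an optimal plan

We say that $\psi:\mathbb R^2\to\mathbb R$ is *controlled by* a continuous function $\sigma\ge0$ if
$$|\psi(p)-\psi(q)|\le|p-q|\max_{[p,q]}\sigma\qquad\text{for all }p,q .$$

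**Lemma 4.** *Let $\pi$ be an optimal plan from $\alpha$ to $\beta$, and define its scale function by*
$$\sigma(p)=\min\{|x-y|+|p-y| : (x,y)\in\operatorname{supp}\pi\}.$$

1. *The function $\sigma$ is $1$-Lipschitz, and $\int\sigma^2d\beta\le W(\alpha,\beta)^2$.*
2. *If $(x,y)\in\operatorname{supp}\pi$ and $p\in[x,y]$, then $\sigma(p)\ge\frac13\min(|p-x|,|p-y|)$.*
3. *For each $0<t\le\frac12$ there is a function $\psi$ controlled by $\sigma$ such that every $\alpha'$ with the mass of $\alpha$ satisfies*
$$(1-t)W(\alpha,\beta)^2\le W(\alpha',\beta)^2+\tfrac7t\langle\psi,\alpha-\alpha'\rangle .$$

*Proof.* Part 1 holds because $\sigma(y)\le|x-y|$ on the support of $\pi$.

For part 2, put $a=|p-x|$ and $b=|p-y|$. If the claim fails, some $(x',y')\in\operatorname{supp}\pi$ has both points at distance less than $\min(a,b)/3$ from $p$. Then
$$(x-x')\cdot(y-y')<-ab\big(1-\tfrac13-\tfrac13-\tfrac19\big)<0 .$$
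Exchanging some mass between the two pairs would lower the cost, a contradiction.

For part 3, take dual potentials with $\phi(x)-\phi'(y)\le|x-y|^2$, and with equality on $\operatorname{supp}\pi$. Put
$$u(p)=\max_{x\in\operatorname{supp}\alpha}\big(\phi(x)-|p-x|^2/t\big).$$
Since $|x-y|^2\le|p-x|^2/t+|p-y|^2/(1-t)$, we have
$$u(p)\le\phi'(y)+|p-y|^2/(1-t)\qquad(y\in\operatorname{supp}\beta).\tag{2.1}$$
Also $u\ge\phi$ on $\operatorname{supp}\alpha$. Hence
$$(1-t)W(\alpha,\beta)^2\le(1-t)\big(\langle u,\alpha\rangle-\langle\phi',\beta\rangle\big)\le W(\alpha',\beta)^2+(1-t)\langle u,\alpha-\alpha'\rangle .$$
It remains to show that $|\nabla u|\le7\sigma/t$ almost everywhere, for then $\psi=t(1-t)u/7$ works.

Fix $(x,y)\in\operatorname{supp}\pi$ and put $p_0=(1-t)x+ty$. The lower bound $\phi(x)-|p-x|^2/t$ for $u$ and the upper bound (2.1) have the same value and the same gradient $2(x-y)$ at $p_0$. So $u$ differs from an affine function with this gradient by at most $|p-p_0|^2/t$. At a point $p\ne p_0$ of differentiability, the definition of $u$ gives $u(p+e)\ge u(p)+\nabla u(p)\cdot e-|e|^2/t$ for all $e$. Taking $|e|=|p-p_0|$, we obtain
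$$|\nabla u(p)-2(x-y)|\le6|p-p_0|/t .$$
Therefore $|\nabla u(p)|\le\frac7t(|x-y|+|p-y|)$, and we minimize over $(x,y)$. ∎

Adding a little common mass to two measures cannot lower their distance by much.

**Lemma 5.** *If $\alpha,\beta,\nu$ have equal mass and $0<t<1$, then*
$$(1-\sqrt t)\,W(\alpha,\beta)\le W(\alpha+t\nu,\beta+t\nu)+2\sqrt t\,W(\alpha,\nu).$$

*Proof.* By the triangle inequality,
$$W(\alpha,\beta)\le W(\alpha+t\alpha,\beta+t\beta)\le\sqrt t\,W(\alpha,\nu)+W(\alpha+t\nu,\beta+t\nu)+\sqrt t\,W(\nu,\beta).$$
Now use $W(\nu,\beta)\le W(\alpha,\nu)+W(\alpha,\beta)$. ∎

## 3. Splitting planar transport plans

Throughout this section, $G=\{0,\dots,\Delta\}^2$ with $\Delta\ge2$ is regarded as a grid graph. We fix:

- a measure $\nu$ on $G$ with $\nu(G)\ge1$;
- a cost budget $E\ge4\nu(G)$;
- a set $Z\subseteq G$ with $|Z|\ge2$;
- an accuracy $0<\eta<1$.

Put $\Lambda=\lceil\log_2(\Delta E/\eta)\rceil$. A set $A\subseteq G$ is *balanced* if $\frac13|Z|\le|A\cap Z|\le\frac23|Z|$.

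### 3.1 Routings

Errors will be measured against the functions that Lemma 4 produces.

**Definition 6.** A *test function* is a function $\psi$ controlled by some $1$-Lipschitz $\sigma\ge0$ with $\int\sigma^2d\nu\le E$. For a signed measure $\xi$ of total mass zero, $\|\xi\|$ is the supremum of $\langle\psi,\xi\rangle$ over test functions.

Define
$$\Sigma(p)=\inf\{s>0: s^2\,\nu(B(p,s))\ge E\}.$$
This function is $1$-Lipschitz, and $2\le\Sigma\le\Delta E$ on the convex hull of $G$. Every $\sigma$ as in Definition 6 satisfies
$$\sigma\le2\Sigma.\tag{3.1}$$
Indeed, if $s^2\nu(B(p,s))\ge E$ and $\sigma(p)>2s$, then $\sigma>s$ on $B(p,s)$, so $\int\sigma^2d\nu>E$.

For $x,y\in G$, fix a monotone lattice path from $x$ to $y$ whose vertices lie within distance $1$ of the segment $[x,y]$. Call this path *tame* if each of its vertices $p$ satisfies $\Sigma(p)\ge\frac1{20}\min(|p-x|,|p-y|)$.

**Definition 7.** A *route* is a triple $o=(x,c,y)\in G^3$ for which the paths from $x$ to $c$ and from $c$ to $y$ are tame. We regard it as a walk from $x$ to $y$, with $|o|$ edges. Let $\mathcal P$ be the polytope of nonnegative weights $w$ on routes whose $y$-marginal is at most $\nu$ and which satisfy $\sum_ow(o)|o|^2\le E$.

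A *routing* of a measure $\alpha$ is an element $\pi\in\mathcal P$ with $x$-marginal $\alpha$ and $y$-marginal $\nu$. For $A\subseteq G$, we write $\pi^A$ for the $x$-marginal of the routes that end in $A$.

Thus $\pi^A$ is the part of $\alpha$ that $\pi$ allots to $A$. The main result of this section says that this part can be guessed from a short list.

**Theorem 8.** *One can compute a list of balanced sets $A$ and, for each entry $A$ and any given measure $\alpha$ on $G$ of mass $\nu(G)$, a list $\mathcal L(A,\alpha)$ of measures $\alpha'\le\alpha$ of mass $\nu(A)$, with the following property. For any routings $\pi_1,\dots,\pi_m$ of measures $\alpha_1,\dots,\alpha_m$, there is an entry $A$ such that, for all but $\eta m$ indices $i$, some $\alpha'\in\mathcal L(A,\alpha_i)$ satisfies*
$$\|\alpha'-\pi_i^A\|\le\eta E .$$
*Each list has length $\exp\big((\Lambda/\eta)^{O(1)}\big)$ and is computed in this time, times a polynomial in the input length.*

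We prove the bound with $O(\eta)E$ in place of $\eta E$, which suffices after rescaling $\eta$.

Two estimates on elements $w\in\mathcal P$ are used repeatedly. For an oriented edge $e$, let $d\psi(e)$ be the increment of $\psi$ along $e$. If $\psi$ is a test function and $e$ lies on $o=(x,c,y)$, then $|d\psi(e)|\le\sigma(y)+|o|$. By Cauchy–Schwarz, any set $\mathcal O$ of routes satisfies
$$\sum_{o\in\mathcal O}w(o)|o|^2\le\theta E\quad\Longrightarrow\quad\sum_{o\in\mathcal O}w(o)\sum_{e\in o}|d\psi(e)|\le(\sqrt\theta+\theta)E.\tag{3.2}$$

Next let $p\in G$ and $s=\Sigma(p)$. A route meeting $B(p,s/2)$ either ends in $B(p,3s/4)$, which has $\nu$-mass at most $16E/(9s^2)$, or has length at least $s/4$. Hence
$$\sum_{o\text{ meeting }B(p,s/2)}w(o)\le18E/s^2 .\tag{3.3}$$

### 3.2 Short balanced cuts

We call the unit squares and the outer face of the grid *cells*. They are the vertices of the dual graph $H$, whose edges we identify with the grid edges they cross. The faces of $H$ correspond to the points of $G$, and each is bounded by a simple cycle of at most four edges. For $A\subseteq G$, let $\partial A$ be the set of edges with exactly one endpoint in $A$.

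Suppose we are given a family of simple paths in $H$, called *pieces*, which contains all single edges and is closed under taking subpaths. The *hop distance* between two cells is the least number of pieces that concatenate to a walk between them. The next lemma adapts the argument of [2].

**Lemma 9.** *Let $\lambda,M\ge1$. Suppose that every set of cells with pairwise hop distances greater than $\lambda$ has at most $M$ elements. Then there is a balanced set $A$ such that $\partial A$ is covered by $O(\lambda\sqrt M)$ pieces.*

*Proof.* Let $m=\lceil100\lambda\sqrt M\rceil$, and suppose that $2m$ pieces never suffice. Then deleting the edges of at most $2m$ pieces from the grid always leaves a component with more than two thirds of $Z$. Otherwise some union of components would be balanced. Call a region *heavy* if it contains more than two thirds of $Z$.

Draw $H$ on the sphere. Consider the heavy closed discs bounded by a simple cycle that is a concatenation of at most $m$ pieces. One side of any facial cycle is such a disc. Choose such a disc $D$ with the fewest faces, and let $m'$ be the least number of pieces forming its boundary.

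The disc $D$ has at least two faces, since $|Z|\ge2$. A face of $D$ with an edge on the boundary supplies a chord of at most three edges. One side of this chord is heavy and is bounded by at most $m'+4$ pieces. So $m'>m-4$. Divide the boundary of $D$ into consecutive arcs $a_1,a_2,a_3,a_4$, each made of at least $\lfloor m'/4\rfloor>m/5$ pieces.

We claim that every walk in $D$ from $a_1$ to $a_3$ needs more than $m/5$ pieces. Otherwise take such a walk $P$ with the fewest pieces and, subject to that, the fewest edges. It is a simple path meeting $a_1\cup a_3$ only at its ends. These ends divide the boundary into two arcs, one containing $a_2$ and the other $a_4$, and by planarity $P$ meets each of the two arcs in order.

Consequently $P$ cuts $D$ into discs, each bounded by a subpath of $P$ and a boundary arc that omits all edges of $a_2$ or all edges of $a_4$. One of these discs is heavy, and it is bounded by fewer than $m'$ pieces. This contradicts the choice of $D$ or of $m'$. The same claim holds for $a_2$ and $a_4$.

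Let $u$ and $v$ be the hop distances from $a_1$ and from $a_2$, measured by walks in $D$. Extend them linearly over edges, and continuously over each face with values in the range taken at its vertices. By the Poincaré–Miranda theorem, $(u,v)$ takes every value in $[0,m/5]^2$. Each such value is therefore attained at a cell, up to an error of $2$ in each coordinate.

Choose one such cell for each pair of multiples of $\lambda+5$ in $[\lambda+5,\,m/5-\lambda-5]$. No walk of at most $\lambda$ pieces from a chosen cell reaches the boundary of $D$. Such a walk thus stays in $D$, changes $u$ and $v$ by at most $\lambda$, and cannot reach another chosen cell. We have found $\big(\lfloor m/(5\lambda+25)\rfloor-1\big)^2>M$ cells with pairwise hop distances greater than $\lambda$, a contradiction. ∎

We now specify the pieces. Put
$$\tau=(\eta^3/\Lambda)^2,\qquad \zeta=\eta/\Delta^4,$$
and fix $w\in\mathcal P$, which serves as a tentative picture of the unknown routings. Give each edge $e$ of $H$ the length
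$$\omega(e)=\zeta+\sum_ow(o)\cdot(\text{number of times }o\text{ uses }e).$$
Write $B_\omega$ for the balls of the resulting metric on cells. Break ties so that shortest paths are unique.

A route *touches* a set $S$ of cells if one of its edges borders a cell of $S$. Put
$$\operatorname{cost}(S)=\sum_{o\text{ touching }S}w(o)|o|^2 .$$
Consider the radii $\zeta,2\zeta,4\zeta,\dots$, up to the first one exceeding $\sum_e\omega(e)$. There are $O(\Lambda)$ of them. Such a radius $r$ is *allowed* at a cell $f$ if $\operatorname{cost}(B_\omega(f,2r))\le\tau E$.

There are two kinds of pieces.

- A *flux piece* with center $f$ and radius $r$, where $r$ is allowed at $f$, is an $\omega$-shortest path of length at most $r$ contained in $B_\omega(f,r)$.
- A *straight piece* with center $p\in G$ and scale $s=\Sigma(p)$ is a path in $H$ whose edges lie in $B(p,s/2)$ and all join the same two adjacent columns, or the same two adjacent rows, of $G$.

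Both families are closed under subpaths, and every single edge is a straight piece because $\Sigma\ge2$. A route uses at most two edges of any straight piece, counted with multiplicity, since it consists of two monotone paths.

**Lemma 10.** *For every $w\in\mathcal P$ there is a balanced set $A$ such that $\partial A$ is covered by at most $L$ pieces, where $L=O(\Lambda^2/\eta^3)$ does not depend on $w$.*

*Proof.* We verify the hypothesis of Lemma 9 with $\lambda=O(\Lambda)$ and $M=1/\tau$.

First, the cells touched by a single route are within $O(\log\Delta)$ hops of each other. Indeed, suppose $p,p'\in G$ and $|p-p'|\le\max(1,\Sigma(p)/10)$. Then the cells at $p$ and at $p'$ are joined by $O(1)$ straight pieces: a horizontal one, a vertical one and a few single edges. Along a tame path, steps of this size change the distance to the nearer end geometrically, so $O(\log\Delta)$ steps cover the path.

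If the largest radius is allowed at some cell, then any two cells are joined by one flux piece, and we are done. Otherwise let $\rho(f)$ be the largest radius allowed at $f$, with $\rho(f)=\zeta/2$ if there is none. Then
$$\operatorname{cost}\big(B_\omega(f,4\rho(f))\big)>\tau E .$$

Follow a shortest path from $f$ inside this ball, stopping at the first cell with a smaller value of $\rho$, if there is one. The part followed consists of at most eight pieces. If $\rho(f)=\zeta/2$, this is because it has at most two edges. Otherwise, alternately take a maximal subpath of length at most $\rho(f)$, which is a flux piece, and one further edge.

So either the whole ball lies within eight hops of $f$, or some cell within eight hops has smaller $\rho$. Since $\rho$ takes $O(\Lambda)$ values, every cell $f$ has a set $S_f$ with $\operatorname{cost}(S_f)>\tau E$ lying within $O(\Lambda)$ hops of it.

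If $f$ and $f'$ are more than a sufficiently large multiple of $\Lambda$ hops apart, no route touches both $S_f$ and $S_{f'}$. The total cost is at most $E$, so there are at most $1/\tau$ cells that are pairwise this far apart. ∎

There are $\exp(O(\Lambda))$ pieces. We can therefore find such a cut by trying all sets of at most $L$ pieces and grouping the components that remain.

### 3.3 Describing a routing across a cut

Fix $w$, together with $A$ and its pieces from Lemma 10. We index these pieces by $a$, writing $f_a,r_a$ for the center and radius of a flux piece and $p_a,s_a$ for the center and scale of a straight piece. Define the *buffer*
$$U=\bigcup_{a\text{ flux}}B_\omega(f_a,2r_a).$$
Let $n_a(o)$ be the number of times $o$ uses an edge of the piece $a$. Define a linear functional on route weights by $\ell(\pi)=\sum_o\pi(o)\ell_o$, where
$$\ell_o=\frac{|o|^2\,\mathbf 1[o\text{ touches }U]}{L\tau E}+\frac1L\sum_{a\text{ flux}}\frac{n_a(o)}{r_a}.$$
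By the definition of a flux piece, $\ell(w)\le2$.

Call a routing $\pi$ *regular* if $\ell(\pi)\le3/\eta$. Since $L\tau=O(\eta^3)$, a regular routing satisfies
$$\sum_{o\text{ touching }U}\pi(o)|o|^2=O(\eta^2)E,\qquad\sum_o\pi(o)n_a(o)\le\frac{3L}{\eta}\,r_a\quad(a\text{ flux}).\tag{3.4}$$
The first bound also holds for $w$.

**Lemma 11.** *Given $\alpha$, one can compute a list $\mathcal L(A,\alpha)$, within the bounds of Theorem 8, such that every regular routing $\pi$ of $\alpha$ satisfies $\|\alpha'-\pi^A\|=O(\eta)E$ for some $\alpha'$ in the list.*

*Proof.* Put $\kappa=\eta/L^2$. We attach two linear statistics to a routing and show that they nearly determine $\pi^A$.

*Heights.* Let $T_\pi$ be the net flow on the grid obtained by sending $\pi(o)$ along each route $o$. For each piece $a$, fix a path in $H$ from the outer cell to the first cell of $a$. For a cell $f$ of $a$, let $h_\pi(a,f)$ be the signed flux of $T_\pi$ across this path followed by $a$ up to $f$. Then $|h_\pi(a,f)|\le2E$.

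Set $t_a=r_a$ for a flux piece and $t_a=\kappa E/s_a^2$ for a straight piece. By (3.3) and (3.4), the total variation of $h_\pi(a,\cdot)$ along $a$ is $O(L/\eta+1/\kappa)\,t_a$ when $\pi$ is regular. So $h_\pi(a,\cdot)$ is within $t_a/2$ of a step function with $O(L/\eta+1/\kappa)$ steps and values in $\frac{t_a}4\mathbb Z$. Each step is described by $O(\Lambda)$ bits.

*Remainders.* For a route $o=(x,c,y)$, define a signed measure $\xi_o$ of mass zero by requiring, for all $\psi$,
$$\langle\psi,\xi_o\rangle=\sum_{e\in o}\big(\mathbf 1_A(y)-\mathbf 1[e\subseteq A]\big)\,d\psi(e).$$
It vanishes if $o$ uses no edge of $\partial A$. Call $o$ *exceptional* if it uses an edge of $\partial A$ but does not touch $U$. Such a route meets $\partial A$ only in straight pieces, hence at most $2L$ times. The sum above then telescopes, so $\xi_o$ is supported on $o$ and has total variation $O(L)$.

Choose a set $Y\subseteq G$ and a map $p\mapsto\bar p$ from $G$ to $Y$ with
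$$|p-\bar p|\le\kappa\,(s_a+|p-p_a|)\qquad\text{for every straight piece }a .$$
Nets in the dyadic annuli around the points $p_a$ give such a set with $|Y|=O(L\Lambda/\kappa^2)$, taking $\bar p$ to be a nearest point of $Y$. Let $\bar\xi_o$ be the image of $\xi_o$ under this map, and put
$$K_\pi=\sum_{o\text{ exceptional}}\pi(o)\,\bar\xi_o .$$
Each coordinate of $K_\pi$ is $O(LE)$, so it is specified to within $\zeta$ by $O(\Lambda)$ bits.

*The list.* A *description* consists of one step function for each piece and one rounded value of $K_\pi$. There are $\exp\big((\Lambda/\eta)^{O(1)}\big)$ descriptions. For each of them, use linear programming to look for a regular routing $\pi'$ of $\alpha$ whose heights are within $t_a/2$ of the step functions and whose $K_{\pi'}$ is within $\zeta$ of the given value in every coordinate. If one is found, put $(\pi')^A$ in the list. This measure is at most $\alpha$ and has mass $\nu(A)$.

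Let $\pi$ be a regular routing of $\alpha$. The linear program for its description is feasible, so it returns some $\pi'$. Fix a test function $\psi$, controlled by $\sigma$. We must show that $\langle\psi,(\pi')^A-\pi^A\rangle=O(\eta)E$.

The flows $T_\pi$ and $T_{\pi'}$ have the same divergence. Their difference is therefore of the form $dh(e)=h(\text{left of }e)-h(\text{right of }e)$, for a function $h$ on cells that vanishes at the outer cell. On the piece $a$ we have $h=h_\pi(a,\cdot)-h_{\pi'}(a,\cdot)$, so
$$|h|\le t_a\quad\text{on the cells of }a.\tag{3.5}$$

For any function $g$ on cells, put $\mathcal B(g)=\sum_{e\subseteq A}dg(e)\,d\psi(e)$. Every route satisfies
$$\psi(x)\mathbf 1_A(y)=\psi(y)\mathbf 1_A(y)-\sum_{e\in o,\ e\subseteq A}d\psi(e)-\langle\psi,\xi_o\rangle .$$
Since $\pi$ and $\pi'$ have the same $y$-marginal, it follows that
$$\langle\psi,(\pi')^A-\pi^A\rangle=\mathcal B(h)+\sum_o(\pi-\pi')(o)\,\langle\psi,\xi_o\rangle.\tag{3.6}$$

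*The sum in (3.6).* Routes touching $U$ contribute $O(\eta)E$, by (3.2) and (3.4).

Now let $o$ be exceptional, using an edge of the straight piece $a$, and let $p$ be a vertex of $o$. Then $|p-p_a|\le s_a+|o|$. By (3.1), $\sigma=O(s_a+|o|)$ on $[p,\bar p]$. Hence
$$|\langle\psi,\xi_o-\bar\xi_o\rangle|=O(L\kappa)\,(s_a+|o|)^2 .$$
By (3.3), the sum of $(s_a+|o|)^2$ over the routes using $a$, weighted by $\pi$ or $\pi'$, is $O(E)$. Replacing every exceptional $\xi_o$ by $\bar\xi_o$ thus changes the sum by $O(L^2\kappa)E=O(\eta)E$.

What remains is $\langle\psi,K_\pi-K_{\pi'}\rangle$. This signed measure has mass zero and coordinates of size at most $2\zeta$, and by (3.1) the oscillation of $\psi$ on $G$ is $O(\Delta^2E)$. The term is therefore $O(\zeta\Delta^4)E=O(\eta)E$.

*The term $\mathcal B(h)$.* Let $\chi$ be the maximum, over the flux pieces $a$, of the functions $(2r_a-\operatorname{dist}_\omega(f_a,\cdot))^+$, with $\chi=0$ if there are no such pieces. Let $g$ be $h$ truncated to $[-\chi,\chi]$. Then $g$ vanishes outside $U$, and
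$$|dg|\le|T_\pi|+|T_{\pi'}|+\omega .$$
If $dg(e)\neq0$, then every route through $e$ touches $U$. Applying (3.2) and (3.4) to $\pi$, $\pi'$ and $w$ gives
$$|\mathcal B(g)|\le O(\eta)E+\zeta\sum_e|d\psi(e)|=O(\eta)E .$$

Finally, regroup the sum defining $\mathcal B(h-g)$ by cells:
$$\mathcal B(h-g)=\sum_f(h-g)(f)\,b(f),$$
where $b(f)$ is the sum of $d\psi$ over the edges of $f$ contained in $A$, oriented with $f$ on their left. If $f$ borders no edge of $\partial A$, this sum is empty or runs around a closed walk, so $b(f)=0$. Hence only cells of pieces contribute.

On a flux piece, $\chi\ge r_a\ge|h|$ by (3.5), so $h-g=0$. Also $h-g=0$ at the outer cell. A straight piece has $O(s_a)$ other cells. On each of them, $|h-g|\le|h|\le\kappa E/s_a^2$, and $|b(f)|=O(s_a)$ by (3.1). Therefore $|\mathcal B(h-g)|=O(L\kappa)E=O(\eta)E$. ∎

### 3.4 Finding the cut

The cut was built from $w$, whereas the routings of interest are unknown. A polynomial number of choices of $w$ turns out to be enough.

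*Proof of Theorem 8.* For $w\in\mathcal P$, let $\ell^w$ be the functional of Section 3.3, regarded as a vector indexed by routes. There are $O(\Delta^6)$ routes and every radius is at least $\zeta$, so $|\ell^w|^2\le Q$ for some $Q=\exp(O(\Lambda))$ independent of $w$.

Put $w_0=0$, and let $w_{j+1}$ be the Euclidean projection of $w_j+\ell^{w_j}/Q$ onto $\mathcal P$. Our list consists of the cuts of $w_j$ for $0\le j\le2QE^2$, each with its lists from Lemma 11.

Let $\bar\pi\in\mathcal P$ be the average of $\pi_1,\dots,\pi_m$. Suppose that $\ell^{w_j}(\bar\pi)>3$. Since $\ell^{w_j}(w_j)\le2$,
$$|w_{j+1}-\bar\pi|^2\le|w_j-\bar\pi|^2-\frac2Q\,\ell^{w_j}(\bar\pi-w_j)+\frac1Q\le|w_j-\bar\pi|^2-\frac1Q .$$
To keep bit lengths small, we round the coordinates of each $w_{j+1}$ down to $O(\Lambda)$ bits. This keeps it in $\mathcal P$ and, with a suitable constant, preserves a decrease of $1/(2Q)$.

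Since $|w_0-\bar\pi|^2\le E^2$, some $j$ in the stated range has $\ell^{w_j}(\bar\pi)\le3$. By Markov's inequality, all but $\eta m$ of the $\pi_i$ are regular for this cut, and Lemma 11 applies to them. ∎

## 4. Computing global barycenters

### 4.1 The recursion

To absorb the errors of Theorem 8, we give each side of a cut a small amount of common mass. The recursion therefore runs on slightly more general instances.

**Definition 12.** A *subproblem* consists of a nonempty set $Z\subseteq G$, a measure $\gamma$ on $G$, and a nonempty family $(\alpha_i)_{i\in J}$ of measures on $G$. We identify $Z$ with its counting measure, put $\nu=Z+\gamma$, and require every $\alpha_i$ to have mass $\nu(G)$. A *solution* is a sum $C$ of $|Z|$ unit masses on $G$, and its value is
$$F(C)=\frac1{|J|}\sum_{i\in J}W(\alpha_i,C+\gamma)^2 .$$

A *competitor* is a map $c:Z\to G$ together with a $1$-Lipschitz function $\sigma_0\ge0$. We require that $\sigma_0\le3\Delta$ on $G$ and that $\sigma_0$ satisfies the inequality of Lemma 4(2) on every segment $[c(z),z]$. The competitor's solution is $C=\sum_z\delta_{c(z)}$, and its *size* is
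$$S=F(C)+\sum_{z\in Z}|z-c(z)|^2+\int\sigma_0^2\,d\nu+\nu(G).$$

Note that $S\le14\Delta^2\nu(G)$. Fix a small $\delta>0$ and put $\eta=\delta^3/112$.

**Algorithm 1** (applied to a subproblem).

1. If $|Z|=1$, try every point of $G$ and return the best.
2. Otherwise, run through all of the following choices:
   - a power of two $E\in[4\nu(G),\,256\Delta^2\nu(G)/\delta]$;
   - an entry $A$ of the list from Theorem 8, with complement $B=G\setminus A$;
   - a nonempty set $J'\subseteq J$;
   - a measure $\alpha_i^A\in\mathcal L(A,\alpha_i)$ for each $i\in J'$, with $\alpha_i^B=\alpha_i-\alpha_i^A$.
3. For each choice and each side $D\in\{A,B\}$, recursively solve the subproblem
$$\big(Z\cap D,\ \ \gamma|_D+\delta\nu,\ \ (\alpha_i^D+\delta\nu)_{i\in J'}\big).$$
   The sum of the two answers is a candidate.
4. Return the candidate with the least value of $F$, or $Z$ if there is no candidate.

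**Proposition 13.** *There is an absolute constant $K$ with the following property. If $|Z|\le(3/2)^d$ and $Kd\sqrt\delta\le1$, then the output $\hat C$ of Algorithm 1 satisfies, for every competitor,*
$$F(\hat C)\le F(C)+Kd\sqrt\delta\,S .$$

*Proof.* We use induction on $d$. The case $|Z|=1$ is exact, so let $|Z|\ge2$. Fix a competitor and write $W_i=W(\alpha_i,C+\gamma)$. Take $E$ to be a power of two in $[8S/\delta,16S/\delta]$.

*Choosing the split.* By Markov's inequality, $W_i^2\le S/\delta$ for all but $\delta|J|$ indices. For such an index, take an optimal plan from $\alpha_i$ to $C+\gamma$. Continue it by sending each $c(z)$ to $z$ and leaving $\gamma$ in place. This defines weights $\pi_i$ on triples, with marginals $\alpha_i$, $C+\gamma$ and $\nu$, and
$$\sum_o\pi_i(o)|o|^2\le4\Big(W_i^2+\sum_z|z-c(z)|^2\Big)\le E .$$

By Lemma 4(1), the scale function $\sigma_i$ of the optimal plan satisfies
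$$\int\sigma_i^2\,d\nu\le2W_i^2+2\sum_z|z-c(z)|^2\le E .$$
Also $\int\sigma_0^2\,d\nu\le E$. By (3.1) and Lemma 4(2), along each of the two segments of a triple, $\Sigma$ is at least one sixth of the distance to the nearer end. Since $\Sigma$ is $1$-Lipschitz and at least $2$, the corresponding lattice paths are tame. Thus $\pi_i$ is a routing of $\alpha_i$.

Theorem 8 now provides an entry $A$, a set $J'$ with $|J'|\ge(1-2\delta)|J|$, and measures $\alpha_i^A$ such that
$$\|\alpha_i^D-\pi_i^D\|\le\eta E\qquad(i\in J',\ D\in\{A,B\}).$$
We analyze the candidate produced by this choice. Let $F'$ denote the functional $F$ with the average taken over $J'$ only. Then $F'(C)=O(S)$.

*The two subproblems.* Restricting $c$ to $Z\cap D$, with the same $\sigma_0$, gives a competitor on the side $D$. Let $C^D$ be its solution and $S_D$ its size. Put $\beta=C^D+\gamma|_D+\delta\nu$ and
$$V_i^D=W(\alpha_i^D+\delta\nu,\beta)^2,\qquad \tilde V_i^D=W(\pi_i^D+\delta\nu,\beta)^2 .$$
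The first segments of the routes show that $\tilde V_i^A+\tilde V_i^B\le W_i^2$.

Apply Lemma 4(3), with $t=\delta$, to an optimal plan for $V_i^D$, and let $\sigma$ and $\psi$ be the resulting functions. Because $\beta\ge\delta\nu$, we have $\int\sigma^2d\nu\le V_i^D/\delta$. Hence $\psi$ becomes a test function after division by $\max\big(1,\sqrt{V_i^D/(\delta E)}\big)$. This gives
$$(1-\delta)V_i^D\le\tilde V_i^D+\frac{7\eta}\delta\Big(E+\frac{V_i^D}\delta\Big)\le\tilde V_i^D+\delta\,(S+V_i^D).$$
Writing $F_D$ for the functional on the side $D$ and averaging over $J'$, we get
$$F_A(C^A)+F_B(C^B)\le F'(C)+O(\delta)S .$$

The other three terms of the size add over the two sides, up to a factor $1+2\delta$. So $S_A+S_B\le(1+O(\delta))S$. Put $\epsilon'=K(d-1)\sqrt\delta\le1$. Since $A$ is balanced, the induction hypothesis applies to both sides, and the recursive answers satisfy
$$F_A(\hat C^A)+F_B(\hat C^B)\le F'(C)+(\epsilon'+O(\delta))S.\tag{4.1}$$

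*Merging.* Put $C'=\hat C^A+\hat C^B$. By subadditivity of $W^2$, the left side of (4.1) bounds the average over $J'$ of
$$W(\alpha_i+2\delta\nu,\ C'+\gamma+2\delta\nu)^2 .$$
The average of $W(\alpha_i,\nu)^2$ over $J'$ is $O(S)$, by the triangle inequality through $C+\gamma$. Lemma 5 with $t=2\delta$ therefore yields
$$F'(C')\le F'(C)+(\epsilon'+O(\sqrt\delta))S.\tag{4.2}$$

It remains to restore the indices outside $J'$. Both $F'(C)$ and $F'(C')$ are $O(S)$, so $W(C+\gamma,C'+\gamma)^2=O(S)$. For every $i\in J$, it follows that
$$W(\alpha_i,C'+\gamma)^2\le W_i^2+O\big(W_i\sqrt S+S\big).$$
There are at most $2\delta|J|$ indices outside $J'$. By Cauchy–Schwarz, their error terms contribute $O(\sqrt\delta)S$ to the average over $J$. Together with (4.2), this gives
$$F(\hat C)\le F(C')\le F(C)+(\epsilon'+O(\sqrt\delta))S .$$
The implied constant does not depend on $K$, so the induction closes for large $K$. ∎

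### 4.2 Proof of Theorem 2

It suffices to achieve the ratio $1+O(\varepsilon)$ for small $\varepsilon$. The case $k=1$ is solved by a centroid, so let $k\ge2$.

*Reduction to a grid.* By integrality of transportation problems, each $W(\mu_i,C)$ has an optimal plan whose nonzero masses are at least $1/N$. So if $F(C)\le b$, these plans move mass a distance at most $N\sqrt b$.

If all these distances are less than half the least distance $d_0$ between distinct input points, then each center serves a single location. In that case $\mathrm{OPT}=0$, which we test directly by checking whether $C=\mu_1$ is a solution of value zero. Otherwise $\mathrm{OPT}\ge d_0^2/(4N^2)$. We may therefore try polynomially many powers of four and assume that we know $b$ with $\mathrm{OPT}\le b\le4\,\mathrm{OPT}$.

Put $R=2N\sqrt b$. Shrink to length $3R$ every longer gap between consecutive abscissas of input points, and do the same for ordinates. This translates blocks of input points. In either instance, each center of a solution of value at most $4b$ serves points of only one block, and it can be translated with that block. So such solutions transfer in both directions without any increase in value.

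The points now lie in a square of side $3RN$, and so do the centers of an optimal solution. Round the points, and restrict the centers, to a grid of mesh $\varepsilon\sqrt b/k^2$. This changes $\sqrt F$ by $O(\varepsilon\sqrt b)$. After rescaling, the grid is $G$ with $N\le\Delta=O(N^4/\varepsilon)$, and $k^3\le\varepsilon^2b$ in the new units. It therefore suffices to find a solution on $G$ of value $(1+O(\varepsilon))F(C^*)+O(k^3)$, where $C^*$ is an optimal solution on $G$.

*Solving the grid instance.* Let $Z\subseteq G$ be any set of $k$ points, and take $\gamma=0$ and $\alpha_i=\mu_i$. An optimal matching from $C^*$ to $Z$, together with its scale function, is a competitor by Lemma 4. Its size is at most
$$F(C^*)+2W(C^*,Z)^2+k\le9F(Z)+k,$$
since $W(C^*,Z)^2\le2F(C^*)+2F(Z)$.

Take $d=\lceil\log_{3/2}k\rceil$ and $\delta=(\varepsilon/(Kd))^2$. By Proposition 13,
$$F(\hat C)\le F(C^*)+\varepsilon\,(9F(Z)+k).\tag{4.3}$$
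Move the atoms of $\hat C$ to distinct grid points, each by a distance at most $k$, and call the result $Z'$. For $\varepsilon\le1/36$,
$$F(Z')\le2F(\hat C)+2k^3\le2F(C^*)+\tfrac12F(Z)+3k^3 .$$
After $O(\log\Delta)$ repetitions we reach a set $Z$ with $F(Z)\le4F(C^*)+7k^3$. One more application of (4.3) gives the required solution.

*Running time.* Every subproblem has $\nu(G)\le(1+\delta)^dk\le2k$. Hence $\Lambda/\eta\le(\varepsilon^{-1}\log N)^{O(1)}$ throughout. Each call makes $\exp\big(n(\varepsilon^{-1}\log N)^{O(1)}\big)$ recursive calls, and the depth is $O(\log k)$. Taking basic solutions of the linear programs, bit lengths grow by a factor polynomial in $\Delta$ at each level, so they remain at most $\Delta^{O(\log k)}$. This gives the stated bound. ∎

## 5. Applications to registration and redistricting

Suppose first that every cloud has $k$ points. A *joint labeling* orders each $X_i$ as $x_{i1},\dots,x_{ik}$. Its *dispersion* is $\sum_{i,j}|x_{ij}-\bar x_j|^2$, where $\bar x_j$ is the mean of the points with label $j$.

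**Corollary 14.** *A joint labeling whose dispersion is at most $1+\varepsilon$ times the minimum can be found in the time of Theorem 2.*

*Proof.* The minimum dispersion is $n\cdot\mathrm{OPT}$. Labeling each cloud by an optimal matching to the output $C$ gives dispersion at most $nF(C)$. ∎

The local algorithm of [18] never increases $F$. Seeded with our output, it therefore ends at a local barycenter that is also within $1+\varepsilon$ of the global optimum.

Next consider $n$ planar datasets, each partitioned into $k$ nonempty blocks of arbitrary sizes. As in [18], each block is represented by its empirical measure, and the barycenter is sought in $\mathsf{SP}^k\,\mathsf{SP}^M\mathbb R^2$. This covers both the clustering and the districting experiments of that paper. Let $N$ now denote $M$ plus the total number of points.

**Corollary 15.** *A barycenter in $\mathsf{SP}^k\,\mathsf{SP}^M\mathbb R^2$ whose Fréchet functional is at most $1+\varepsilon$ times the global minimum can be found in time $(k!)^n\exp\big(n(\varepsilon^{-1}\log N)^{O(1)}\big)$, times a polynomial in the input length.*

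*Proof.* Try every labeling of the blocks of all the datasets. For each label, apply Theorem 2, with $M$ atoms, to the $n$ blocks carrying that label. For the labeling induced by an optimal barycenter, the total cost is at most $1+\varepsilon$ times the optimum. Return the best result. ∎

Finally, take $n=1$ and let $X_1$ be a population whose size is divisible by $k$. An optimal transport plan to the output can then be chosen integral. It divides the population into $k$ districts of exactly equal size whose total moment of inertia, the criterion of [16], is within $1+\varepsilon$ of the minimum. Contiguity in a precinct graph is not imposed.

## 6. Conclusion and Future Work

For a fixed or polylogarithmic number of planar point clouds, the global barycenter can be approximated to any fixed accuracy in quasi-polynomial time, with exactly the prescribed number of atoms. Planarity is used twice: to find a balanced cut made of few pieces, and to describe the difference of two routings by a single height function.

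The algorithm is of theoretical interest only, and several questions remain. We do not obtain polynomial time, even for three clouds. The dependence on $n$ is exponential, because every cloud needs its own description at every cut. Removing this dependence would follow from showing that a random sample of polylogarithmically many clouds nearly determines the Fréchet functional in the plane, which we have not proved. It would also be useful to extend the splitting theorem to other exponents and to barycenters with free weights.
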